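\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{lem}{Lemma}[subsection]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}
\numberwithin{equation}{subsection}

\newcommand{\Sch}{{\mathfrak S}}
\newcommand{\Sym}{{\mathcal S}}

\begin{document}

\title[Exchange and deletion in the $k$-Bruhat order]{Schubert polynomials
and the $k$-Bruhat order, by exchange and deletion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bergeron and Sottile showed that an interval $[u,w]_k$ in the $k$-Bruhat
order, and the coefficient of $\Sch_w$ in the product of $\Sch_u$ with a
Schur polynomial, depend only on the shape equivalence class of $wu^{-1}$.
We prove both statements by one short argument, using only Monk's formula
and divided differences. The same method gives their criterion for the
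$k$-Bruhat order and their identities for disjoint products and cyclic shifts.
\end{abstract}

\maketitle

\section*{Introduction}

The Schubert polynomials $\Sch_w$ of Lascoux and
Sch\"utzenberger~\cite{LS} represent the Schubert classes of flag manifolds
and are a basis of ${\mathbb Z}[x_1,x_2,\ldots]$. Every Schur polynomial
belongs to this basis, so the integers defined by
\begin{equation}\tag{1}\label{eq:constants}
  \Sch_u\cdot S_\lambda(x_1,\ldots,x_k)\ =\
  \sum_w c^w_{u\,v(\lambda,k)}\,\Sch_w
\end{equation}
include the Littlewood-Richardson coefficients $c^\nu_{\mu\,\lambda}$.
The latter depend on $\mu$ and $\nu$ only through the skew shape $\nu/\mu$.
The central theorem of Bergeron and Sottile's paper~\cite{BS98} extends this
to all the integers in~\eqref{eq:constants}: the role of the skew shape is
played by the permutation $wu^{-1}$ with its fixed points erased. The theorem
also says that this permutation determines the interval $[u,w]_k$ in the
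$k$-Bruhat order.

In~\cite{BS98} the two statements have separate proofs. The one about
intervals rests on a criterion for $u\leq_k w$, proved by an algorithm, and on
a case analysis of covers. The one about coefficients uses the Pieri formula,
maps between flag manifolds, and parameterizations of intersections of
Schubert varieties. The same authors later deduced the second statement from
the first, using the Pieri and Jacobi-Trudi formulas~\cite{BS99,BS02}. For
pairs with the same $k$ and the same set $\{u(1),\ldots,u(k)\}$, a further
approach comes from the work of Knutson, Lam, and Speyer on projected
Richardson varieties~\cite{KLS14}. They also identify the classes of these
varieties with affine Stanley symmetric functions~\cite{KLS13}.

We prove the two statements together, with no geometry, no Pieri formula, and
no criterion for $\leq_k$. Write $u$ above $w$ as a two-rowed array. Two moves
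preserve both the interval and the coefficients. We may \emph{exchange}
adjacent columns on the same side of $k$ if both rows order them alike, and we
may \emph{delete} an outermost column whose entries are equal. The key
observation is that a column with equal entries can always be exchanged with
its outer neighbour. So all such columns can be removed. Sorting the others
leaves an array that depends only on the shape of $wu^{-1}$.

Neither move is new. On coefficients, exchange is Knutson's
descent-cycling~\cite{Knutson}, and we use his proof by divided differences.
Its effect on the order, and its use in sorting $w$, are
in~\cite[Lemmas~2.2--2.4]{KLS14}, the work closest to ours. Deletion is a
special case of \cite[Theorem~1.2.1]{BS98}, proved there geometrically. We
obtain it from the principle that Monk's formula recovers the structure
constants from a labeled Bruhat interval; see Postnikov and
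Stanley~\cite{PS}, and Spink and Tewari~\cite{ST}, who also combine divided
differences with deletion for another class of intervals. What we add is the
observation above, which makes these two elementary cases sufficient for the
whole theorem, and the short proofs in \S\ref{sec:more}.

\section{Description of results}

All four theorems below are due to Bergeron and Sottile. In order, they are
Theorems 1.3.1, 1.1.2, 1.3.3, and 1.3.4 in the arXiv version of~\cite{BS98},
whose numbering we cite, and Theorems E, A, G, and H in the published version.
Our proofs use no result of that paper.

\subsection{Shape equivalence}

For a set $P=\{p_1<\cdots<p_m\}$ of positive integers and $\xi\in\Sym_m$, let
$\phi_P(\xi)$ send $p_i$ to $p_{\xi(i)}$ and fix all other integers. Two
permutations of the form $\phi_P(\xi)$ and $\phi_Q(\xi)$ are called \emph{shape
equivalent}. Taking $P$ to be the support of $\zeta$, we have
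$\zeta=\phi_P(\xi)$ for a unique $\xi$, which has no fixed points. Call it the
\emph{flattening} of $\zeta$. Shape equivalent permutations have the same
flattening.

The $k$-Bruhat order $\leq_k$ is recalled in \S\ref{sec:perm}. As usual,
$S_\lambda(x_1,\ldots,x_k)=0$ when $\lambda$ has more than $k$ nonzero parts.
This is the main theorem, proved in \S\ref{sec:main}.

\begin{thm}\label{thm:main}
Let $u,w,y,z\in\Sym_\infty$ satisfy $u\leq_k w$ and $y\leq_l z$, and assume
that $wu^{-1}$ and $zy^{-1}$ are shape equivalent.
\begin{enumerate}
\item[(i)] The graded posets $[u,w]_k$ and $[y,z]_l$ are isomorphic. If
$wu^{-1}=zy^{-1}$, then $v\mapsto vu^{-1}y$ is an isomorphism between them.
\item[(ii)] $c^w_{u\,v(\lambda,k)}=c^z_{y\,v(\lambda,l)}$ for each partition
$\lambda$.
\end{enumerate}
\end{thm}

\subsection{The order and further identities}

The remaining theorems are proved in \S\ref{sec:more}. The first is the
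starting point of~\cite{BS98}. Here it is a by-product.

\begin{thm}\label{thm:criterion}
The relation $u\leq_k w$ is equivalent to the following pair of conditions.
\begin{enumerate}
\item[I.] $u(a)\leq w(a)$ for $a\leq k$, and $u(b)\geq w(b)$ for $b>k$.
\item[II.] If $a<b\leq k$ or $k<a<b$, then $w(a)>w(b)$ implies $u(a)>u(b)$.
\end{enumerate}
Consequently, each $\zeta\in\Sym_\infty$ satisfies $u\leq_k\zeta u$ for some
$u$ and $k$.
\end{thm}

For such $u$ and $k$, put $c^\zeta_\lambda:=c^{\zeta u}_{u\,v(\lambda,k)}$,
and let $[e,\zeta]_\preceq$ be the set $\{vu^{-1}\mid v\in[u,\zeta u]_k\}$,
ordered as $[u,\zeta u]_k$ is. By Theorem~\ref{thm:main}, neither depends on
the choice of $u$ and $k$.

Place $1,\ldots,n$ in order on a circle. For $\zeta\in\Sym_n$, let
$\Gamma_\zeta$ be the union of the chords from $\alpha$ to $\zeta(\alpha)$,
for $\alpha$ in the support of $\zeta$. As in~\cite[\S3.3]{BS98}, call $\zeta$
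and $\eta$ \emph{disjoint} if $\Gamma_\zeta\cap\Gamma_\eta=\emptyset$.

\begin{thm}\label{thm:disjoint}
If $\zeta$ and $\eta$ are disjoint, then multiplication is an isomorphism
$[e,\zeta]_\preceq\times[e,\eta]_\preceq\to[e,\zeta\eta]_\preceq$, and
$c^{\zeta\eta}_\lambda=\sum_{\mu,\nu}c^\lambda_{\mu\,\nu}\,
c^\zeta_\mu\,c^\eta_\nu$ for each partition $\lambda$.
\end{thm}

\begin{thm}\label{thm:shift}
Let $\zeta\in\Sym_n$ and $\gamma=(1\,2\,\ldots\,n)$. Then
$c^{\gamma\zeta\gamma^{-1}}_\lambda=c^\zeta_\lambda$ for each partition
$\lambda$.
\end{thm}

The earlier proofs of Theorem~\ref{thm:shift} that we know pass through
geometry~\cite{BS98,KLS13}. Ours expands one product in two ways.

\section{Preliminaries}

\subsection{Permutations}\label{sec:perm}

For $n\geq0$, let $\Sym_n$ be the symmetric group on $[n]=\{1,\ldots,n\}$, and
let $\Sym_\infty=\bigcup_n\Sym_n$. We regard $w\in\Sym_n$ as the word with
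letter $w(i)$ in position $i$. Its number of inversions is $\ell(w)$, and it
has a \emph{descent} at $i$ if $w(i)>w(i+1)$. Write $t_{ab}$ for the
transposition of $a<b$, and $s_i=t_{i,i+1}$.

The Bruhat order $\leq$ is generated by the \emph{covers} $u\lessdot ut_{ab}$,
where $\ell(ut_{ab})=\ell(u)+1$. A cover is a \emph{$k$-cover} if $a\leq k<b$,
and the $k$-covers generate the \emph{$k$-Bruhat order} $\leq_k$. Its intervals
are written $[u,w]_k$. In $\Sym_n$ we allow $0\leq k\leq n$.

A cover $u\lessdot ut_{ab}$ raises the letter in position $a$, lowers the
letter in position $b$, and makes $(a,b)$ an inversion. Therefore
\begin{align}
 u\leq_k w\ &\Longrightarrow\
   u(a)\leq w(a)\text{ for }a\leq k,\quad u(b)\geq w(b)\text{ for }b>k;
   \label{eq:mono}\\
 u\leq w\in\Sym_n\ &\Longrightarrow\
   u\in\Sym_n,\quad u(1)\leq w(1),\quad u(n)\geq w(n).\label{eq:ends}
\end{align}
Call a set $B$ of permutations \emph{convex} if $u\leq v\leq w$ and $u,w\in B$
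imply $v\in B$.

\subsection{Schubert polynomials}

Let $\partial_if=(f-s_if)/(x_i-x_{i+1})$, where $s_i$ swaps $x_i$ and
$x_{i+1}$. We use three standard facts~\cite[Chapter~IV]{Mac91}.
\begin{enumerate}
\item[(a)] The $\Sch_w$ for $w\in\Sym_\infty$ are a basis of
${\mathbb Z}[x_1,x_2,\ldots]$.
\item[(b)] $\partial_i\Sch_w$ is $\Sch_{ws_i}$ if $w$ has a descent at $i$, and
is $0$ otherwise.
\item[(c)] (Monk's formula~\cite{Monk}) $(x_1+\cdots+x_k)\Sch_u=\sum\Sch_w$,
summed over the $k$-covers $u\lessdot w$.
\end{enumerate}

For any polynomial $f$, let $c^w_u(f)$ be the coefficient of $\Sch_w$ in
$f\,\Sch_u$. Thus $c^w_{u\,v(\lambda,k)}=c^w_u(S_\lambda(x_1,\ldots,x_k))$. We
call these numbers the \emph{coefficients} of the triple $(u,w,k)$.
Multiplying first by $f$ and then by $g$ gives
\begin{equation}\label{eq:product}
  c^w_u(fg)\ =\ \sum_v c^v_u(f)\,c^w_v(g).
\end{equation}
The difference of two consecutive cases of Monk's formula is
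\begin{equation}\label{eq:monk}
  c^w_u(x_i)\ =\ \begin{cases}
   \delta_{ia}-\delta_{ib}&\text{if }u\lessdot w=ut_{ab},\\
   0&\text{if $w$ does not cover $u$.}\end{cases}
\end{equation}
Hence $c^w_u(f)=0$ unless $u\leq w$, and only those $v$ with $u\leq v\leq w$
contribute to~\eqref{eq:product}. Finally, iterating Monk's formula shows that
\begin{equation}\label{eq:detect}
  u\leq_k w\quad\Longleftrightarrow\quad
  c^w_u\bigl((x_1+\cdots+x_k)^d\bigr)\neq0\ \text{ for some }d\geq0.
\end{equation}

\section{Intervals in the $k$-Bruhat order and their coefficients}
\label{sec:main}

\subsection{Exchanging adjacent positions}

Say that $u$ and $w$ \emph{agree at $i$} if both or neither have a descent at
$i$.

\begin{lem}[Exchange]\label{lem:exchange}
Let $i\neq k$, and let $f$ be a symmetric polynomial in $x_1,\ldots,x_k$.
\begin{enumerate}
\item[(i)] If $w$ has a descent at $i$ and $u$ does not, then $c^w_u(f)=0$ and
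$u\not\leq_k w$.
\item[(ii)] If $u$ and $w$ agree at $i$, then $c^w_u(f)=c^{ws_i}_{us_i}(f)$,
and $u\leq_k w\Leftrightarrow us_i\leq_k ws_i$. When these relations hold,
$v\mapsto vs_i$ is an isomorphism $[u,w]_k\to[us_i,ws_i]_k$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $s_if=f$, we have $\partial_i(f\,\Sch_u)=f\,\partial_i\Sch_u$. Suppose
$w$ has a descent at $i$, and take the coefficient of $\Sch_{ws_i}$. On the
left it is $c^w_u(f)$. On the right it is $c^{ws_i}_{us_i}(f)$ if $u$ has a
descent at $i$, and $0$ otherwise. If neither $u$ nor $w$ has a descent at $i$,
apply this to $us_i$ and $ws_i$. This proves the claims about $c^w_u(f)$, and
those about $\leq_k$ follow by~\eqref{eq:detect}.

Now let $u\leq_k w$ agree at $i$. By (i), all elements of $[u,w]_k$ agree at
$i$. So $v\mapsto vs_i$ is an order-preserving map into $[us_i,ws_i]_k$. The
same argument applies to its inverse.
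\end{proof}

\subsection{Deleting an end position}

For $v\in\Sym_n$, let $v/_p\in\Sym_{n-1}$ be obtained by erasing position $p$
and lowering by $1$ each letter larger than $v(p)$. Let $\Psi_p$ be the ring
homomorphism with $x_i\mapsto x_i$ for $i<p$, $x_p\mapsto0$, and
$x_i\mapsto x_{i-1}$ for $i>p$.

\begin{lem}[Deletion]\label{lem:delete}
Suppose that $p=1\leq k$ and $k'=k-1$, or that $p=n>k$ and $k'=k$. Let
$u,w\in\Sym_n$ with $u(p)=w(p)$. Then $(u,w,k)$ and $(u/_p,w/_p,k')$ have the
same coefficients, and $u\leq_k w\Leftrightarrow u/_p\leq_{k'}w/_p$. When
these relations hold, $v\mapsto v/_p$ is an isomorphism
$[u,w]_k\to[u/_p,w/_p]_{k'}$.
\end{lem}

\begin{proof}
Let $\alpha=u(p)$. The set $B=\{v\in\Sym_n\mid v(p)=\alpha\}$ is convex,
by~\eqref{eq:ends}. The map $v\mapsto v/_p$ is a bijection $B\to\Sym_{n-1}$
which lowers length by a constant, $\alpha-1$ or $n-\alpha$. It therefore
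matches the covers in $B$ with those in $\Sym_{n-1}$, merely renumbering the
two transposed positions. In particular it matches $k$-covers with
$k'$-covers. As $B$ is convex, this proves the claims about the orders.

For the coefficients, we show that
\[
  c^w_u(f)\ =\ c^{w/_p}_{u/_p}(\Psi_pf)\qquad
  \text{for all $u,w\in B$ and $f\in{\mathbb Z}[x_1,\ldots,x_n]$.}
\]
This is clear for $f=1$. For $f=x_i$ it follows from~\eqref{eq:monk} and the
matching of covers; when $i=p$ both sides vanish, since no cover in $B$ moves
position $p$. If it holds for $f$ and $g$, then it holds for $f+g$, and also
for $fg$, because the sum in~\eqref{eq:product} may be restricted to $B$ on
the left and to $\Sym_{n-1}$ on the right. So it holds for all $f$. Finally,
$\Psi_pS_\lambda(x_1,\ldots,x_k)=S_\lambda(x_1,\ldots,x_{k'})$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

For $\xi\in\Sym_m$, let $U=\{\alpha\mid\alpha<\xi(\alpha)\}$ and $k_\xi=\#U$.
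Let $w_\xi$ list $\xi(U)$ in increasing order, followed by the rest of $[m]$
in increasing order, and put $u_\xi=\xi^{-1}w_\xi$. We call
$(u_\xi,w_\xi,k_\xi)$ the \emph{standard triple} of $\xi$. It appears
in~\cite[\S3.1]{BS98}.

\begin{prop}\label{prop:standard}
Let $u\leq_k w$, and let $wu^{-1}$ have support $P$ and flattening $\xi$. Then
$(u,w,k)$ has the same coefficients as the standard triple of $\xi$, and
\[
  [u_\xi,w_\xi]_{k_\xi}\longrightarrow[u,w]_k,\qquad
  v\longmapsto\phi_P(vu_\xi^{-1})\,u
\]
is an isomorphism.
\end{prop}

\begin{proof}
Choose $n\geq k$ with $u,w\in\Sym_n$. We transform $(u,w,k)$ into the standard
triple by exchanges and deletions. By Lemma~\ref{lem:exchange}(i), $u$ and $w$
agree at every descent $i\neq k$ of $w$.

\emph{Removing fixed points.} Suppose $u(p)=w(p)=\alpha$. If $1<p\leq k$, then
either $w$ has a descent at $p-1$ or, by~\eqref{eq:mono},
\[
  u(p-1)\ \leq\ w(p-1)\ <\ \alpha.
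\]
In both cases $u$ and $w$ agree at $p-1$, and an exchange moves $\alpha$ to the
left. If $k<p<n$, then either $w$ has a descent at $p$ or
\[
  u(p+1)\ \geq\ w(p+1)\ >\ \alpha,
\]
and an exchange moves $\alpha$ to the right. We thus reach $p=1\leq k$ or
$p=n>k$, and delete $\alpha$. Repeat until no fixed point remains.

\emph{Sorting.} While $w$ has a descent at some $i\neq k$, exchange at $i$.
This lowers $\ell(w)$, so the process stops.

By the two lemmas, each step preserves the coefficients and induces an
isomorphism of intervals. For $v$ in the current interval, an exchange leaves
$vu^{-1}$ unchanged, and the deletion of $\alpha$ only relabels it:
\[
  vu^{-1}\ =\ \phi_{[n]-\{\alpha\}}\bigl((v/_p)(u/_p)^{-1}\bigr).
\]
So if $(\bar u,\bar w,\bar k)$ is the final triple, the composite isomorphism
$v\mapsto\bar v$ satisfies $vu^{-1}=\phi_P(\bar v\bar u^{-1})$. In particular
$\bar w\bar u^{-1}=\xi$. As $\xi$ has no fixed points, the
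inequalities~\eqref{eq:mono} for the final triple are strict, and so
$\bar u([\bar k])=U$. Since $\bar w$ has no descent other than $\bar k$, the
final triple is the standard one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The permutations $wu^{-1}$ and $zy^{-1}$ have the same flattening, so
Proposition~\ref{prop:standard} compares $(u,w,k)$ and $(y,z,l)$ with the same
standard triple. This gives (ii), and an isomorphism
$\phi_P(\eta)u\mapsto\phi_Q(\eta)y$ from $[u,w]_k$ to $[y,z]_l$, where $P$ and
$Q$ are the two supports. If $wu^{-1}=zy^{-1}$, then $P=Q$ and this map is
$v\mapsto vu^{-1}y$.
\end{proof}

\begin{ex}
Here is the reduction of the interval $[3215764,\,5273461]_3$
of~\cite[Example~3.2.4]{BS98}, with $u$ above $w$ and a bar after position $k$:
\begin{multline*}
 \binom{321|5764}{527|3461}\xrightarrow{\ s_1\ }
 \binom{231|5764}{257|3461}\xrightarrow{\ /_1\ }
 \binom{21|4653}{46|2351}\xrightarrow{\ s_5\ }
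 \binom{21|4635}{46|2315}\\
 \xrightarrow{\ /_6\ }
 \binom{21|453}{45|231}\xrightarrow{\ s_4\ }
 \binom{21|435}{45|213}\xrightarrow{\ s_3\ }
 \binom{21|345}{45|123}.
\end{multline*}
\end{ex}

\section{Further applications of exchange and deletion}\label{sec:more}

\subsection{Proof of Theorem~\ref{thm:criterion}}

Let $u,w\in\Sym_n$ with $n\geq k$, and suppose $w$ has a descent at $i\neq k$.
If $u$ has no descent there, then both II and $u\leq_k w$ fail. If it has one,
then an exchange at $i$ affects none of I, II, and $u\leq_k w$. We may
therefore assume that $w$ is \emph{sorted}, that is, has no descent other than
$k$. Then II is vacuous, and by~\eqref{eq:mono} we need only show that I
implies $u\leq_k w$. We induct on $n$ and then on $\ell(w)$, the case $n=0$
being trivial.

Suppose $u(p)=w(p)=\alpha$ for some $p\in[n]$. If $p\leq k$, the letters to the
left of $\alpha$ are smaller than $\alpha$ in $w$, and hence in $u$, by I. If
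$p>k$, the letters to its right are likewise larger in both. So exchanges carry
$\alpha$ to an end, where we delete it. The resulting pair in $\Sym_{n-1}$
satisfies I and its second member is sorted. Induction and the two lemmas give
$u\leq_k w$.

Otherwise the inequalities in I are strict in all $n$ positions, so
$w^{-1}(n)\leq k<w^{-1}(1)$. Hence $w^{-1}(\alpha+1)\leq k<w^{-1}(\alpha)$ for
some $\alpha$. Then $s_\alpha w\lessdot w$ is a $k$-cover, $s_\alpha w$ is
sorted, and by strictness the pair $(u,s_\alpha w)$ satisfies I. By induction,
$u\leq_k s_\alpha w\leq_k w$.

For the last assertion, the standard triple of $\zeta$ satisfies I and II.\qed

\subsection{Proof of Theorem~\ref{thm:disjoint}}

Put $S_\zeta=\sum_\lambda c^\zeta_\lambda S_\lambda$, as in~\cite{BS02}. The
identity to be proved is $S_{\zeta\eta}=S_\zeta S_\eta$. By
Proposition~\ref{prop:standard}, the elements of $[e,\zeta]_\preceq$ are
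supported in the support of $\zeta$, and each $\phi_Q$ maps
$[e,\zeta]_\preceq$ isomorphically onto $[e,\phi_Q(\zeta)]_\preceq$. We first
repeat the argument of \S\ref{sec:main} with a block of consecutive letters in
place of the single letter $\alpha$.

\begin{lem}\label{lem:block}
Theorem~\ref{thm:disjoint} holds for $\zeta,\eta\in\Sym_n$ if some set
$Q\subset[n]$ of consecutive integers contains the support of $\zeta$ and
misses that of $\eta$.
\end{lem}

\begin{proof}
Take $u\leq_k w=\zeta\eta u$ in $\Sym_n$. Let $P=u^{-1}(Q)=w^{-1}(Q)$,
$m=\#P$, and $r=\#(P\cap[k])$. Suppose $1<p\leq k$, with $p\in P$ and
$p-1\notin P$. Either $w$ has a descent at $p-1$ or
$u(p-1)\leq w(p-1)<\min Q$, so $u$ and $w$ agree at $p-1$. Suppose $k<p<n$,
with $p\in P$ and $p+1\notin P$. Either $w$ has a descent at $p$ or
$u(p+1)\geq w(p+1)>\max Q$, so they agree at $p$. After exchanges we may thus
assume that $P$ consists of the first $r$ and the last $m-r$ positions.

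Let $B=\{v\in\Sym_n\mid v(P)=Q\}$. Along a cover, the minimum and the maximum
of the first $r$ letters weakly increase, and those of the last $m-r$ letters
weakly decrease. Since $Q$ is consecutive, $B$ is convex. For $v\in B$, let
$v'\in\Sym_m$ and $v''\in\Sym_{n-m}$ record the relative order of the letters
in the positions $P$ and $[n]-P$. This is a bijection
$B\to\Sym_m\times\Sym_{n-m}$, and $\ell(v)-\ell(v')-\ell(v'')$ is constant on
$B$. So a cover in $B$ is a cover in one factor with the other unchanged. It is
a $k$-cover exactly when it is an $r$-cover in the first factor or a
$(k-r)$-cover in the second. Hence
\[
  [u,w]_k\ \simeq\ [u',w']_r\times[u'',w'']_{k-r}.
\]
As $vu^{-1}=\phi_Q\bigl(v'(u')^{-1}\bigr)\,
\phi_{[n]-Q}\bigl(v''(u'')^{-1}\bigr)$, this is the required isomorphism.

For polynomials $g$ and $h$ in $m$ and $n-m$ variables, write
$g*h=g(x_p:p\in P)\,h(x_p:p\in[n]-P)$. Then
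\[
  c^y_v(g*h)\ =\ c^{y'}_{v'}(g)\,c^{y''}_{v''}(h)\qquad\text{for }v,y\in B.
\]
Indeed, this is clear when $g=h=1$ and follows from~\eqref{eq:monk} when $g*h$
is a variable. It extends to monomials by~\eqref{eq:product} and convexity, and
then to all $g,h$ by bilinearity. Now take $(v,y)=(u,w)$ and apply the
classical identity~\cite[I.5.9]{Mac95}
\[
  S_\lambda(x_1,\ldots,x_k)\ =\ \sum_{\mu,\nu}c^\lambda_{\mu\,\nu}\,
  S_\mu(x_1,\ldots,x_r)\,S_\nu(x_{r+1},\ldots,x_k).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disjoint}]
For $\xi\in\Sym_n$, let $\xi_1,\ldots,\xi_d$ be its restrictions to the vertex
sets of the connected components of the plane figure $\Gamma_\xi$. We claim
that multiplication is an isomorphism
$\prod_i[e,\xi_i]_\preceq\to[e,\xi]_\preceq$ and that $S_\xi=\prod_iS_{\xi_i}$.
After flattening, the vertex sets partition $[n]$. No two of them interlace,
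for then their components would meet. So a vertex set $Q$ with
$\max Q-\min Q$ least is consecutive, since a gap in it would contain the whole
of another. Lemma~\ref{lem:block} splits off this factor, and the claim follows
by induction on $d$. The theorem results, as the components of
$\Gamma_{\zeta\eta}$ are those of $\Gamma_\zeta$ together with those of
$\Gamma_\eta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:shift}}

We need half of~\eqref{eq:mono} under a hypothesis on coefficients.

\begin{lem}\label{lem:support}
If $f$ is a symmetric polynomial in $x_1,\ldots,x_k$ and $c^w_u(f)\neq0$, then
$u(b)\geq w(b)$ for all $b>k$.
\end{lem}

\begin{proof}
Let $u,w\in\Sym_n$ and use downward induction on $b$. As $u\leq w$, the cases
$b\geq n$ follow from~\eqref{eq:ends}. Let $k<b<n$. If $u$ and $w$ agree at
$b$, apply the case $b+1$ to $us_b$ and $ws_b$, using
Lemma~\ref{lem:exchange}(ii). If not, then by Lemma~\ref{lem:exchange}(i) the
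descent belongs to $u$, and $u(b)>u(b+1)\geq w(b+1)>w(b)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shift}]
Up to shape equivalence, $\gamma\zeta\gamma^{-1}$ is $\zeta$ with the letter
$n$ renamed $0$. By Theorem~\ref{thm:main}, we are done if $\zeta(n)=n$, and
otherwise we may assume that $\zeta$ has no fixed points in $[n]$. Let
$(u,w,k)$ be its standard triple. Then $w(k)=n$ and $u^{-1}(n)>k$.

Write elements of $\Sym_{n+1}$ as words in the letters $0,\ldots,n$. Insert $0$
just after position $k$ in $u$ and $w$ to obtain $\hat u$ and $\hat w$.
Exchanges move this $0$ to the right end, where it can be deleted. So
$\hat u\leq_k\hat w$, and $(\hat u,\hat w,k)$ has coefficients
$c^\zeta_\lambda$. Let $j>k+1$ be the position of $n$ in $\hat u$, and set
$y=\hat us_k$ and $z=\hat wt_{kj}$. With $\alpha=\zeta^{-1}(n)$ and
$\beta=\zeta(n)$, the letters in the positions concerned are
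\[
\begin{array}{c|ccc}
        & k      & k+1    & j\\ \hline
 \hat u & \alpha & 0      & n\\
 \hat w & n      & 0      & \beta
\end{array}
\qquad\qquad
\begin{array}{c|ccc}
        & k      & k+1    & j\\ \hline
 y      & 0      & \alpha & n\\
 z      & \beta  & 0      & n
\end{array}
\]
Thus $zy^{-1}$ fixes $n$, and on the other letters it is $\zeta$ with $n$
renamed $0$. It remains to show that $y\leq_k z$ and that $(y,z,k)$ and
$(\hat u,\hat w,k)$ have the same coefficients.

Let $f$ be a symmetric polynomial in $x_1,\ldots,x_k$. Since $x_kf=fx_k$,
\eqref{eq:product} gives
\[
  \sum_v c^v_y(x_k)\,c^{\hat w}_v(f)\ =\ \sum_v c^v_y(f)\,c^{\hat w}_v(x_k).
\]
Consider a nonzero term on the left. As $y(k)$ is the least letter,
\eqref{eq:monk} forces $v=yt_{kb}$ with $b>k$. Then $v(b)=0$, so
$\hat w(b)=0$ by Lemma~\ref{lem:support}. Hence $b=k+1$ and $v=\hat u$.
Consider a nonzero term on the right. As $\hat w(k)$ is the greatest letter,
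$v=\hat wt_{kb}$ with $b>k$. Then $v(b)=n$, so $y(b)=n$ by the same lemma.
Hence $b=j$ and $v=z$. Since $c^{\hat u}_y(x_k)=1$, we obtain
\[
  c^{\hat w}_{\hat u}(f)\ =\ c^z_y(f)\cdot c^{\hat w}_z(x_k).
\]
The last factor is $0$ or $1$, by~\eqref{eq:monk}. By~\eqref{eq:detect}, the
left side is nonzero when $f$ is a suitable power of $x_1+\cdots+x_k$. So that
factor is $1$ and $y\leq_k z$. Taking $f=S_\lambda(x_1,\ldots,x_k)$ completes
the proof.
\end{proof}

\begin{ex}
Let $\zeta$ be the cycle $(1\,2\,4\,3)$, so that $u=12|34$ and $w=24|13$. Then
$\hat u=12|034$ and $\hat w=24|013$, while $y=10|234$ and $z=23|014$. Deleting
the last letter of $y$ and $z$ and adding $1$ to the others gives
$2134\leq_2 3412$, whose quotient is $(1\,4\,2\,3)=\gamma\zeta\gamma^{-1}$.
\end{ex}

\subsection{Further remarks}

With its fixed letter deleted, the pair $(y,z)$ above is the one constructed
in~\cite[\S5.3]{BS98}, where the comparison with $(u,w)$ is made by
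parameterizing flags. Deriving a recursion from associativity with a divisor
class is a familiar device; see for instance Knutson and Tao~\cite{KT}. The
purpose of the extra letter $0$ is to leave just one term on each side of that
recursion.

\end{document}
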